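# Complementary Shifts in Lattices and Syzygies of Monomial Ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** An element $x$ of a finite lattice $L$ is an *$i$-shift* if the open interval $(\hat0,x)$ has non-zero reduced homology in dimension $i-2$. Suppose that $\hat1$ is an $(a+b)$-shift. Faridi asked, in the language of monomial ideals, whether some $b$-shift must then have a complement that is an $a$-shift.

We show that in every such lattice some $b$-shift has a complement that is an $i$-shift with $1\le i\le a$, and that every minimal $b$-shift has a complement that is a $j$-shift with $j\ge a$. We obtain the exact degrees $a,b$ under either of two additional hypotheses. In particular, the answer is positive for all $a$ when $b\le3$ and the $b$-shifts are pairwise incomparable. The general question is not settled here.

## 1. Introduction

Let $L$ be a finite lattice with least element $\hat0$ and greatest element $\hat1$, and let $\bar L=L-\{\hat0,\hat1\}$. Posets are identified with their order complexes, and homology is taken over a fixed field $\mathbb K$. For $x\ne\hat0$ let
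$$\beta_i(x)=\dim\tilde H_{i-2}\bigl((\hat0,x)\bigr),$$
and let $\beta_0(\hat0)=1$ and $\beta_i(\hat0)=0$ for $i\neq0$. We call $x$ an *$i$-shift* if $\beta_i(x)\ne0$. Thus the $1$-shifts are the atoms. Write $S_i$ for the set of $i$-shifts other than $\hat1$. Two elements $x,y$ are *complements* if $x\vee y=\hat1$ and $x\wedge y=\hat0$.

Throughout, $a,b\ge1$ and $k=a+b$. Our first result holds in every lattice.

**Theorem 1.1.** *Suppose that $\hat1$ is a $k$-shift.*

*(i) Some $y\in S_b$ has a complement in $S_i$ for some $1\le i\le a$.*

*(ii) Every minimal element of $S_b$ has a complement in $S_j$ for some $a\le j\le k$.*

The next two results give the degree $a$ exactly.

**Theorem 1.2.** *Suppose that $\hat1$ is a $k$-shift, and that $S_j$ is an antichain for $j=b$ and for all $a+2\le j\le k-2$. Then there are complements $x\in S_a$ and $y\in S_b$.*

For $b\le3$ the range $a+2\le j\le k-2$ is empty, so the hypothesis concerns $S_b$ alone.

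**Theorem 1.3.** *Let $v$ be an atom such that $\tilde H_{k-2}(\bar L-\{v\})\to\tilde H_{k-2}(\bar L)$ is not surjective. Then every minimal element $y$ of $S_b$ with $v\vee y=\hat1$ has a complement in $S_a$.*

**Example.** Let $L$ be the face lattice of a pyramid with apex $p$ over a square $v_1v_2v_3v_4$. The $i$-shifts are the faces of dimension $i-1$. Take $a=b=2$. The edges $pv_1$ and $y=pv_3$ have join $\hat1$, but they meet. The proof of Theorem 1.1(i) replaces $pv_1$ by the vertex $v_1$, which is a complement of $y$ in a smaller degree. Theorem 1.3, applied with $v=v_1$, recovers the right degree: $y$ has a complementary edge, for instance $v_1v_2$.

These questions come from commutative algebra. Let $I$ be a monomial ideal in $R=\mathbb K[x_1,\dots,x_n]$. Its *lcm-lattice* $L_I$ consists of the least common multiples of sets of minimal generators, ordered by divisibility.

**Theorem 1.4** (Gasharov, Peeva and Welker [5]). *The multigraded Betti number $\beta_{i,m}(R/I)$ vanishes for $m\notin L_I$, and equals $\beta_i(m)$ for $m\in L_I$.*

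Two elements $m',m''$ of the interval $[1,m]\subset L_I$ are complements in that interval exactly when
$$\operatorname{lcm}(m',m'')=m\qquad\text{and}\qquad\gcd(m',m'')\notin I.\tag{1}$$
Faridi [3] asked whether $\beta_{a+b,m}(R/I)\ne0$ always yields $m',m''$ that satisfy (1) and have $\beta_{a,m'}(R/I)\neq0$ and $\beta_{b,m''}(R/I)\ne0$. She proved this for facet ideals of simplicial forests. Further cases were treated by Faridi and Shahada [4].

The first condition in (1) already implies the subadditivity of the maximal shifts of $R/I$. Adiprasito, Björner, Hakavuori, Margaritis and Welker [1] proved that this condition can always be met. The results above address both conditions together. Applied to $[1,m]$, they give the following.

**Theorem 1.5.** *Suppose that $\beta_{a+b,m}(R/I)\ne0$. Then there are proper divisors $m',m''$ of $m$ that satisfy (1), with $\beta_{b,m''}(R/I)\ne0$ and $\beta_{i,m'}(R/I)\ne0$ for some $1\le i\le a$. One can take $i=a$ if $b\le3$ and the $b$-th module in the minimal resolution of $R/I$ is generated in a single total degree.* ∎

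We do not know whether one can always take $i=a$.

In Section 2 we factor the minimal resolution of a lattice along one element, prove a statement on joins that holds for subcomplexes, and deduce Theorem 1.1. Theorems 1.2 and 1.3 are proved in Section 3.

## 2. A Factorization of the Minimal Resolution

An *$L$-complex* is a finite-dimensional chain complex $C$ of $\mathbb K$-vector spaces, in non-negative degrees, with a basis in which each element $e$ has a *label* $|e|\in L$. We require that $\partial e$ involve only basis elements with labels $\le|e|$.

For an order ideal $D\subset L$, let $C[D]$ be the subcomplex spanned by the basis elements with labels in $D$. We abbreviate
$$C[x]=C[\{w:w\le x\}],\qquad C'=C[L-\{\hat1\}].$$
Maps and homotopies of $L$-complexes are required to preserve each $C[x]$. They therefore preserve each $C[D]$ and pass to the quotients $C/C[D]$. A tensor product is labelled by $|e\otimes f|=|e|\vee|f|$, so that $(C\otimes E)[x]=C[x]\otimes E[x]$.

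An $L$-complex is:

- *minimal* if $\partial$ strictly lowers labels;
- *pointed* if it has exactly one basis element $1$ of degree $0$, and this is also the only basis element with label $\hat0$;
- a *resolution* if it is pointed and $C[x]$ is acyclic for all $x\ne\hat0$.

Since $L$-complexes are complexes of projective modules over the incidence algebra of $L$, the following standard facts apply.

**(A)** Let $C,E$ be pointed, and suppose that $E[x]$ is acyclic for every label $x\ne\hat0$ of $C$. Then there is a map $C\to E$ sending $1$ to $1$, and it is unique up to homotopy. In particular, any two resolutions are homotopy equivalent.

**(B)** Every $L$-complex is isomorphic to the direct sum of a minimal and a contractible $L$-complex. Each pair (degree, label) that occurs in the minimal part occurs in the original complex. Homotopy equivalent minimal $L$-complexes are isomorphic.

Let $B$ be the augmented chain complex of the order complex of $L-\{\hat0\}$. A chain with $i$ elements is given degree $i$ and is labelled by its largest element; the empty chain has label $\hat0$. Then $B$ is a resolution. Let $F$ be its minimal part. Taking homology modulo the labels smaller than $x$ shows that $F$ has exactly $\beta_i(x)$ basis elements of degree $i$ and label $x$.

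A basis element $e$ of $F$ with $|e|\ne\hat0$ is not a boundary in $F[|e|]$, by minimality. Since $F[|e|]$ is acyclic, $\partial e\ne0$. Hence
$$\text{every }(i+1)\text{-shift lies strictly above an }i\text{-shift}.\tag{2}$$

For $y\in L$ consider the order ideals
$$A(y)=\{u:u\wedge y=\hat0\},\qquad U(y)=\{u:u\vee y\ne\hat1\},$$
and let
$$C(y)=F[A(y)]\big/F[A(y)\cap U(y)].$$
A basis of $C(y)$ is given by the basis elements of $F$ whose labels are complements of $y$.

**Proposition 2.1.** *The $L$-complex $F/F[U(y)]$ is isomorphic to the minimal part of $C(y)\otimes F[y]$. In particular, every $j$-shift $x$ with $x\vee y=\hat1$ can be written as $x=u\vee q$, where for some $i$ the element $u$ is an $i$-shift complementary to $y$, and $q\le y$ is a $(j-i)$-shift.*

**Proof.** Let $G=F[A(y)]\otimes F[y]$. For $x\ne\hat0$,
$$G[x]=F\bigl[A(y)\cap[\hat0,x]\bigr]\otimes F[x\wedge y].$$
If $x\wedge y\ne\hat0$, the second factor is acyclic. If $x\wedge y=\hat0$, then $G[x]=F[x]$. Thus $G$ is a resolution, and by (A) it is homotopy equivalent to $F$.

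For $q\le y$ we have $u\vee q\in U(y)$ if and only if $u\in U(y)$. Therefore
$$F/F[U(y)]\simeq G/G[U(y)]=C(y)\otimes F[y].$$
The left-hand side is minimal, so both assertions follow from (B). ∎

**Remark.** Tensor products labelled by joins were used by Herzog [6] to extend the inequalities of Kalai and Meshulam [7] for sums of monomial ideals. Proposition 2.1 is a variant of that construction in which both factors are subcomplexes of $F$. It is also a chain-level relative of the complementation formula of Björner and Walker [2].

Let $F_j^x$ be the span of the basis elements of degree $j$ and label $x$. A subspace of $F_j$ is *homogeneous* if it is the sum of its intersections with the spaces $F_j^x$. A subcomplex that is homogeneous in every degree is itself an $L$-complex.

For $Z=F'$, the next statement gives the result of [1] quoted above. We will need it for smaller $Z$, with no acyclicity assumption.

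**Proposition 2.2.** *Let $Z\subset F'$ be a homogeneous subcomplex. Suppose that $Z$ contains $1$, and contains a cycle $w$ of degree $k-1$ that is not a boundary in $F'$. Then there are a label $x$ of $Z$ in degree $a$ and an element $y\in S_b$ such that $x\vee y=\hat1$.*

**Proof.** Let $T=(Z\otimes F)'$, and suppose that the conclusion fails. Then
$$Z_a\otimes F'_b\subset T.\tag{3}$$
By (A) there is a map $\mu:Z\otimes F\to F$ with $\mu(1\otimes1)=1$, and the map $e\mapsto\mu(e\otimes1)$ is homotopic to the inclusion of $Z$. Hence $\mu(T)\subset F'$, and $\mu(w\otimes1)$ is homologous to $w$ in $F'$. We obtain a contradiction by showing that $w\otimes1$ is a boundary in $T$.

For $x\ne\hat0$ the complex $(Z\otimes F)[x]$ is acyclic, because $F[x]$ is. By (A), the maps $e\mapsto e\otimes1$ and $e\mapsto1\otimes e$ from $Z$ to $Z\otimes F$ are homotopic. So there is $D\in T$ with
$$\partial D=w\otimes1-1\otimes w.$$

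Write $D=\sum_iD_i$ with $D_i\in T\cap(Z_i\otimes F'_{k-i})$. Write $\partial=\partial_1+\partial_2$, where $\partial_1$ acts on the first factor and $\partial_2$ acts, with the usual sign, on the second. Since $1\le a\le k-1$, the components of $\partial D$ whose first degree is at least $a$ add up to $w\otimes1$. That is,
$$\partial_2D_a+\partial\Bigl(\sum_{i>a}D_i\Bigr)=w\otimes1.$$

Thus $E=\partial_2D_a$ is a cycle homologous to $w\otimes1$ in $T$. As $\partial_2E=0$, we also have $\partial_1E=0$. It follows that
$$E\in(Z_a\otimes\partial F'_b)\cap\ker\partial_1=(Z_a\cap\ker\partial)\otimes\partial F'_b.$$
So $E=\sum_s\gamma_s\otimes\partial f_s$, where the $\gamma_s\in Z_a$ are cycles and $f_s\in F'_b$. Then
$$E=(-1)^a\,\partial\Bigl(\sum_s\gamma_s\otimes f_s\Bigr),$$
which is a boundary in $T$ by (3). ∎

**Proof of Theorem 1.1.** Since $H_{k-1}(F')\cong\tilde H_{k-2}(\bar L)\ne0$, Proposition 2.2 applies to $Z=F'$. It gives $x\in S_a$ and $y\in S_b$ with $x\vee y=\hat1$. By Proposition 2.1, $y$ has a complement $u\le x$ that is an $i$-shift with $i\le a$. Since $y\ne\hat1$, we have $u\ne\hat0$ and so $i\ge1$. This proves (i).

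For (ii), let $y$ be minimal in $S_b$. By (2), no $q\le y$ is a shift of degree greater than $b$. Apply Proposition 2.1 to the $k$-shift $\hat1$. It gives a complement $u$ of $y$ that is a $j$-shift with $0\le k-j\le b$. Finally $u\ne\hat1$, because $y\ne\hat0$. ∎

## 3. Complements in Prescribed Degrees

Both remaining proofs use the fact that a missing degree in $C(y)$ splits the complex $F/F[U(y)]$.

**Claim 3.1.** *Let $y$ be a minimal element of $S_b$ with no complement in $S_a$. Then $F/F[U(y)]=P^-\oplus P^+$ as $L$-complexes, where the bases of the summands have the following properties.*

*(a) All basis elements of $P^+$ have degree at least $a+1$. Those of degree $a+1$ have labels in $A(y)$.*

*(b) No basis element of $P^-$ of degree $a+1$ has its label in $A(y)$.*

*(c) Every basis element of $P^-$ with label other than $\hat1$ has degree at most $k-2$.*

**Proof.** By assumption $C(y)$ vanishes in degree $a$. Hence it is the direct sum of a complex $C^-$ in degrees less than $a$ and a complex $C^+$ in degrees greater than $a$. Let $P^\pm$ be the minimal part of $C^\pm\otimes F[y]$. Proposition 2.1 gives the decomposition. By (B), it suffices to check (a)–(c) on the basis elements $e\otimes f$ of $C^\pm\otimes F[y]$.

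Let $e\in C^+$. Then $e\otimes f$ has degree at least $a+1$, and equality forces $f=1$. In that case the label is $|e|\in A(y)$. This proves (a).

Let $e\in C^-$. If $e\otimes f$ has degree $a+1$, then $f\ne1$, so $|e\otimes f|\wedge y\ge|f|>\hat0$. This proves (b).

Finally, let $e\in C^-$ and $|e\otimes f|\ne\hat1$. Since $|e|\vee y=\hat1$, we have $|f|<y$. By (2) and the minimality of $y$, the degree of $f$ is at most $b-1$. The degree of $e\otimes f$ is therefore at most $(a-1)+(b-1)=k-2$. ∎

For $y$ as in the claim, let $\pi_y:F\to P^-$ be the quotient map followed by the projection. By (c),
$$\pi_y(F'_j)=0\qquad\text{for }j\ge k-1.\tag{4}$$

**Proof of Theorem 1.2.** Suppose that no element of $S_b$ has a complement in $S_a$. Since $S_b$ is an antichain, Claim 3.1 applies to every $y\in S_b$. Consider the subcomplex
$$Z=F'\cap\bigcap_{y\in S_b}\ker\pi_y.$$
To see that $Z$ is homogeneous, we check that each $F'_j\cap\ker\pi_y$ is homogeneous.

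- If $j\le a$, then $P_j^+=0$. The kernel of $\pi_y$ in degree $j$ is therefore $F[U(y)]_j$.
- If $j=a+1$, then (a) and (b) show that $P^+_j$ is exactly the image of $F[A(y)]_j$. The kernel in degree $j$ is therefore $F[U(y)\cup A(y)]_j$.
- Let $a+2\le j\le k-2$. The labels of $P^-$ in degree $j$ are $j$-shifts, and $S_j$ is an antichain. So for $x\in S_j$, the map $\pi_y$ sends $F_j^x$ into the span of the basis elements of $P_j^-$ with label exactly $x$. These spans are independent for different $x$, so the kernel on $F'_j$ is homogeneous.
- If $j\ge k-1$, then the kernel contains $F'_j$, by (4).

The first case shows that $1\in Z$. By (4), $Z$ contains $F'_{k-1}$, and hence contains a $(k-1)$-cycle that is not a boundary in $F'$. Proposition 2.2 now gives a label $x$ of $Z$ in degree $a$ and some $y\in S_b$ with $x\vee y=\hat1$. But $Z_a\subset F[U(y)]$ by the first case, a contradiction. ∎

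**Proof of Theorem 1.3.** Suppose that $y$ has no complement in $S_a$, and let $Z=\ker\pi_y$. Lift each basis element $e$ of $P^+$ to an element of $F[|e|]$. These lifts, together with the basis of $F[U(y)]$, make $Z$ a pointed $L$-complex. By Claim 3.1(c), $Z'_{k-1}=F'_{k-1}$. Hence the map
$$H_{k-1}(Z')\longrightarrow H_{k-1}(F')\cong H_{k-1}(B')\tag{5}$$
is surjective.

The atom $v$ is not a label of $Z$. Indeed, $v\notin U(y)$, and $v$ is a shift only in degree $1$, whereas $P^+$ lies in degrees at least $a+1\ge2$.

Let $B^v\subset B$ be spanned by the chains that avoid $v$. For $x\notin\{\hat0,v\}$, the complex $B^v[x]$ is the augmented chain complex of a cone with apex $x$, so it is acyclic. By (A) there is a map $Z\to B^v$ sending $1$ to $1$, and its composition with $B^v\subset B$ is homotopic to $Z\subset F\to B$. Thus the surjection (5) factors through
$$H_{k-1}\bigl((B^v)'\bigr)=\tilde H_{k-2}(\bar L-\{v\}).$$
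This contradicts the hypothesis on $v$. ∎
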